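# Homogeneous involutions and anti-automorphisms of graded matrix algebras: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahturin and Zaicev found a normal form for degree-preserving involutions of a matrix algebra graded by a finite abelian group, over an algebraically closed field of characteristic not 2. We give complete isomorphism invariants over any algebraically closed field, for any grading group, and for involutions that permute the homogeneous components. We do the same for arbitrary anti-automorphisms, with no condition on their square. For division gradings with abelian support, the involutions are classified by quadratic forms over $\mathbb F_2$. We also answer a question of Fonseca, Santulo and Yasumura, and prove the normal form over every field.

## 1. Introduction

Algebras are associative, unital and finite-dimensional over a field $F$, and their (anti-)automorphisms are $F$-linear. Except in Theorem D, $F$ is algebraically closed. Its characteristic is arbitrary.

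Let $G$ be any group, with identity $1$, and let $\tau$ be an anti-automorphism of $G$. A *$\tau$-anti-automorphism* of a $G$-graded algebra $R$ is an anti-automorphism $\varphi$ with $\varphi(R_g)=R_{\tau(g)}$. It is a *$\tau$-involution* if $\tau^2=\mathrm{id}$ and $\varphi^2=\mathrm{id}$. Isomorphisms of pairs $(R,\varphi)$ are required to preserve degrees.

Every anti-automorphism that permutes the homogeneous components is of this kind when $G$ is the universal group of the grading. The degree-preserving case is $G$ abelian and $\tau=\mathrm{id}$.

### 1.1. Previous results

**Degree-preserving maps.** Bahturin and Zaicev [BZ] reduced an involution to the form $X\mapsto\Phi^{-1}X^\top\Phi$ with $\Phi=\sum S_i\otimes X_{t_i}$, for finite abelian $G$ and $\operatorname{char}F\ne2$. Complete invariants for abelian $G$ and $\operatorname{char}F\neq2$ are due to Bahturin and Kochetov [BK]; see also Elduque [E] and [EK, §2.4]. These works also treat anti-automorphisms that are involutive on $R_1$.

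General degree-preserving anti-automorphisms are known to be adjoint to sesquilinear forms ([BBK], [EK, Theorem 2.57]). Elduque, Kochetov and Rodrigo-Escudero [EKR] proved that, over any field, a degree-preserving involution is adjoint to a hermitian or skew-hermitian form. The real case is classified in [BKR].

**Degree-inverting maps.** For $\tau(g)=g^{-1}$, normal forms were obtained by Fonseca and de Mello [FM] and by Fonseca, Santulo and Yasumura [FSY]. The latter also classified these involutions on twisted group algebras. They asked for a non-abelian group $T$ with a cohomology class $\omega$ such that $\omega^2=1$ and $F^\omega T\cong M_n(F)$.

**General $\tau$.** These involutions were introduced by de Mello [M]. Yasumura [Ya] expressed their existence on $F^\omega T$ by cocycle equations and posed the problem of classifying the solvable cases. Garcia and Sampaio [GS] extended the sesquilinear-form description to arbitrary $G$ and $\tau$, over algebraically closed fields of characteristic not 2. They gave partial results for division gradings with abelian support, and a classification for the Pauli grading by $\mathbb Z_n^2$.

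### 1.2. Results

Suppose $\tau^2=\mathrm{id}$. Let a group $\langle\theta\rangle$ of order 2 act on $G$ by $\theta(g)=\tau(g)^{-1}$. The group $\widetilde G=G\rtimes\langle\theta\rangle$ acts on the set $G$ by $a\theta^i\cdot x=a\theta^i(x)$. The stabilizer of $x$ is generated by $\theta_x=x\theta x^{-1}$.

For a finite subgroup $H\le\widetilde G$ not contained in $G$, put
$$T=H\cap G,\qquad I(H)=\{j\in H\setminus T: j^2=1\}.$$
Write $F^\times_{\rm sgn}$ for $F^\times$ with $T$ acting trivially and $H\setminus T$ acting by inversion. A class $\omega\in\mathrm H^2(H,F^\times_{\rm sgn})$ defines an extension of $H$ by $F^\times$.

If $u$ lifts $j\in I(H)$, then $u^2$ is a scalar. It is independent of the lift, because $(\lambda u)^2=u^2$. It equals $\pm1$, because it commutes with $u$. Denote it by $\varepsilon_\omega(j)$.

An *involution datum* consists of such a pair $(H,\omega)$ and a nonzero, finitely supported, $H$-invariant function $\kappa:G\to\mathbb Z_{\ge0}$, with the following provisions.

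- If $\operatorname{char}F\ne2$, then $\kappa(x)$ must be even whenever $\theta_x\in H$ and $\varepsilon_\omega(\theta_x)=-1$.
- If $\operatorname{char}F=2$, the datum also includes an $H$-invariant subset $\Lambda$ of $\{x:\theta_x\in H,\ \kappa(x)\text{ is positive and even}\}$.

The group $G$ acts on data by conjugating $(H,\omega)$ and translating $\kappa$ and $\Lambda$ on the left.

**Theorem A.** *Isomorphism classes of graded-simple $G$-graded algebras with $\tau$-involution are in bijection with $G$-orbits of involution data.*

*The algebra attached to a datum is $M_m(F^\omega T)$, where $m=|T|^{-1}\sum_x\kappa(x)$. It is a full matrix algebra exactly when $F^\omega T$ is simple. In that case the type of the involution is determined as follows.*

1. *If $\operatorname{char}F\ne2$, then, as integers,*
$$\sum_{j\in I(H)}\varepsilon_\omega(j)=\eta\sqrt{|T|},$$
*where $\eta=1$ for an orthogonal involution and $\eta=-1$ for a symplectic one.*
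2. *If $\operatorname{char}F=2$, the involution is adjoint to an alternating form exactly when $\Lambda=\{x:\theta_x\in H,\ \kappa(x)>0\}$.*

Theorem 5.1 is the corresponding classification of **all** $\tau$-anti-automorphisms, for any $G$ and any $\tau$. In the setting of [BZ] it takes the following explicit form.

Let $T$ be a finite elementary abelian 2-group with a nondegenerate alternating bicharacter $\beta$; in characteristic 2 this forces $T=1$. Fix a realization $D(T,\beta)=\bigoplus_t FX_t$ of the corresponding graded-division algebra as a tensor product of Pauli-graded copies of $M_2(F)$. Transposition preserves its grading.

**Theorem B.** *Let $G$ be abelian. Every $G$-graded matrix algebra with a degree-preserving anti-automorphism is isomorphic to $M_m(F)\otimes D(T,\beta)$, for some $T\le G$, with*
$$\varphi(X)=\Psi X^\top\Psi^{-1},\qquad
\Psi=\bigoplus_i A_i\otimes X_{t_i}\ \oplus\ \bigoplus_k\begin{pmatrix}0&I\\J_k&0\end{pmatrix}\otimes1 .$$
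*Here $A_i$ and $J_k$ are arbitrary invertible matrices. The elementary grading of $M_m(F)$ is given by elements $x_i,x'_k,x''_k$, repeated according to the block sizes and pairwise distinct modulo $T$. For some $a\in G$ they satisfy*
$$x_i^2t_i=x'_kx''_k=a .$$

*Define a function $C$ on $G/T$ as follows. At $x_iT$ it is the congruence class of $A_i$. At $x'_kT$ and $x''_kT$ it is the similarity class of $J_k$ and $J_k^{-1}$, respectively. Elsewhere it is empty.*

*Two such pairs are isomorphic if and only if they have the same $(T,\beta)$ and, for some $c\in G$,*
$$a'=c^2a,\qquad C'(cxT)=C(xT)\quad\text{for all }x\in G.$$

The previously treated case $\varphi^2|_{R_1}=\mathrm{id}$ is the case where every $J_k$ is scalar and every $A_i$ is symmetric or skew-symmetric.

**Theorem C.** *Let $D=F^\omega T$, and let $\tau$ be an anti-automorphism of the finite group $T$ with $\tau^2=\mathrm{id}$.*

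1. *Suppose $D$ has a $\tau$-anti-automorphism $\psi$, and write $\psi^2(X_t)=\chi(t)X_t$. Then $D$ has a $\tau$-involution if and only if $\chi(t)=1$ whenever $t\tau(t)\in[T,T]$. This condition can fail.*
2. *Let $T$ be abelian, with commutation bicharacter $\beta$. A $\tau$-involution exists if and only if $\beta(\tau s,\tau t)=\beta(t,s)$ for all $s,t$. Suppose this holds, and put $S=\{t:\tau t=t\}$ and $N=\{t\tau(t):t\in T\}$. Then the isomorphism classes of $\tau$-involutions correspond bijectively to the functions*
$$q:S/N\to\{\pm1\},\qquad q(st)=q(s)q(t)\beta(s,t).$$
*If $D$ is simple, then $|S/N|=4^r$ for some $r$, and there are $4^r$ classes. If also $\operatorname{char}F\ne2$, then $2^{r-1}(2^r+1)$ of them are orthogonal and $2^{r-1}(2^r-1)$ are symplectic.*
3. *There is a non-abelian $T$ with a class $\omega$ satisfying $\omega^2=1$ and $F^\omega T\cong M_n(F)$ if and only if $\operatorname{char}F\ne2$ and $n=2^k\ge4$.*

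Over algebraically closed fields, part 2 solves Yasumura's problem for abelian groups, and part 1 identifies the obstruction for other groups. Part 3 answers the question of [FSY].

**Theorem D.** *Let $F$ be any field, and let $R$ be a $G$-graded central simple algebra with a $\tau$-involution $\varphi$. Then there exist a central simple graded-division algebra $D$, an element $a=\tau(a)$ of $G$, an involution $\sigma$ of $D$ with $\sigma(D_t)=D_{a\tau(t)a^{-1}}$, and a sign $\delta$, such that $(R,\varphi)$ is isomorphic to $M_m(D)$ with*
$$\varphi(X)=\Psi\sigma(X)^\top\Psi^{-1},\qquad
\Psi=\operatorname{diag}\left(d_1,\dots,d_l,\begin{pmatrix}0&1\\\delta&0\end{pmatrix},\dots,\begin{pmatrix}0&1\\\delta&0\end{pmatrix}\right).$$
*Here $0\ne d_i\in D_{t_i}$ and $\sigma(d_i)=\delta d_i$. The grading tuple $(x_1,\dots,x_l,x'_1,x''_1,\dots)$ satisfies*
$$t_i^{-1}x_i\tau(x_i)=x'_k\tau(x''_k)=a.$$
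*Conversely, all such data define $\tau$-involutions.*

**What is new.** To my knowledge, complete invariants for general $G$ and $\tau$ were not previously known. Theorem A and Theorem 5.1 supply them in every characteristic. Theorem B is new even for degree-preserving maps over $\mathbb C$. Theorem C(2) extends the isomorphism classification of [GS] from $\mathbb Z_n^2$ to all finite abelian groups. The novelty of Theorem D is that it combines an arbitrary field with an arbitrary $\tau$; it does not assert uniqueness.

The signed representations used below are the bilinear-form version of Real representations; see Young [Yo]. The description by a subgroup, a cocycle and orbit data is modelled on Ostrik's description of module categories [O]. The type formula is a Frobenius–Schur count.

## 2. Background

We use graded Wedderburn theory [EK, §§2.1–2.2]. Let $R$ be graded-simple. The first two facts hold over any field.

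**(W1)** There is a graded-simple right $R$-module $V$, and it is unique up to shift. That is, if $V'$ is another, there are $c\in G$ and an $R$-isomorphism $f:V\to V'$ with $f(V_x)=V'_{cx}$.

**(W2)** The algebra $D=\operatorname{End}_R(V)$, graded by $D_tV_x\subseteq V_{tx}$, is a graded-division algebra. The algebra $R$ acts faithfully on $V$ as the full centralizer of $D$. A homogeneous $D$-basis of degrees $x_1,\dots,x_m$ identifies $R$ with $M_m(D)$, where
$$\deg(de_{ij})=x_i^{-1}(\deg d)x_j.$$
Conversely, every such $M_m(D)$ is graded-simple, and its row module is graded-simple with endomorphism algebra $D$.

**(W3)** Over an algebraically closed field, $D$ is a twisted group algebra $F^\omega T=\bigoplus FX_t$ of a finite subgroup $T\le G$. Its graded automorphisms are the maps $X_t\mapsto\lambda(t)X_t$ with $\lambda\in\operatorname{Hom}(T,F^\times)$.

If $T$ is abelian, then $D$ is determined by the alternating bicharacter defined by $X_sX_t=\beta(s,t)X_tX_s$. It is simple exactly when $\beta$ is nondegenerate.

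**Lemma 2.1.** *If $F^\omega T\cong M_d(F)$ and $\omega$ is trivial on a Sylow $p$-subgroup $P$, then $P=1$. In particular, $\operatorname{char}F$ does not divide $|T|$.*

*Proof.* As a left module over the subalgebra $FP$, the algebra $F^\omega T$ is free of rank $d^2/|P|$. It is also a sum of $d$ copies of its simple module $W$. Counting $P$-fixed vectors gives $d\dim W^P=d^2/|P|$, so $|P|$ divides $d$. But $|P|$ is the $p$-part of $d^2$, so $P=1$.

In characteristic $p$, the group $F^\times$ is uniquely $p$-divisible, so $\mathrm H^2(P,F^\times)$ is trivial. ∎

## 3. A structure theorem

We treat all groups of automorphisms and anti-automorphisms at once.

Let $\Gamma$ be a group acting on $G$, with a homomorphism $\operatorname{sgn}:\Gamma\to\{\pm1\}$. Extend $\operatorname{sgn}$ to $\widetilde G=G\rtimes\Gamma$, trivially on $G$. The group $\widetilde G$ acts on $G$ by $a\gamma\cdot x=a\gamma(x)$, and the stabilizer of $x$ is $x\Gamma x^{-1}$.

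A *$\Gamma$-algebra* is a graded-simple $G$-graded algebra $R$ with a linear action $\gamma\mapsto\varphi_\gamma$ such that:

- $\varphi_\gamma$ is an automorphism if $\operatorname{sgn}\gamma=1$, and an anti-automorphism otherwise;
- $\varphi_\gamma(R_g)=R_{\gamma(g)^{\operatorname{sgn}\gamma}}$.

### 3.1. Signed isomorphisms

For a finite-dimensional space $U$, put $U^{+1}=U$ and $U^{-1}=U^*$. Give $U\oplus U^*$ the symmetric pairing $\langle v+\xi,w+\zeta\rangle=\xi(w)+\zeta(v)$.

A *signed isomorphism* $u$ from $U$ to $U'$, of sign $s$, is an isometry $U\oplus U^*\to U'\oplus U'^*$ carrying $U^{\pm1}$ onto $(U')^{\pm s}$. It is determined by its restriction $U\to(U')^s$, which can be any linear isomorphism. We call $u$ *even* if $s=1$ and *odd* if $s=-1$.

Even signed isomorphisms are identified with ordinary isomorphisms, which act contragrediently on duals. The signed automorphisms of $U$ form a group $GL^\pm(U)$.

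For $r\in\operatorname{End}U$, let $\hat r=r\oplus r^\top$. The operator $u\hat ru^{-1}$ is self-adjoint and preserves both summands. It therefore equals $\widehat{\operatorname{Ad}(u)r}$ for a unique $\operatorname{Ad}(u)r\in\operatorname{End}U'$.

The map $\operatorname{Ad}(u)$ is an algebra isomorphism for even $u$ and an anti-isomorphism for odd $u$. We have $\operatorname{Ad}(uu')=\operatorname{Ad}(u)\operatorname{Ad}(u')$ and
$$uru^{-1}=(\operatorname{Ad}(u)r)^{\operatorname{sgn}u}\qquad(r\in GL(U)).\tag{1}$$

An odd $u\in GL^\pm(U)$ is the same thing as a nondegenerate bilinear form $b_u(v,w)=\langle uv,w\rangle$ on $U$. Since $u$ is an isometry,
$$b_u(rv,w)=b_u(v,(\operatorname{Ad}(u)r)w),\tag{2}$$
$$b_u(v,w)=b_u(w,u^2v),\qquad b_u(w,v)=b_{u^{-1}}(v,w).\tag{3}$$
Conjugacy of odd elements under $GL(U)$ is congruence of forms.

### 3.2. Triples and their algebras

A *triple* $(H,E,V)$ consists of the following.

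1. A subgroup $H\le\widetilde G$ mapping onto $\Gamma$, with $T=H\cap G$ finite.
2. An extension $1\to F^\times\to E\to H\to1$, written $u\mapsto\bar u$, in which $u\lambda u^{-1}=\lambda^{\operatorname{sgn}\bar u}$.
3. A nonzero finite-dimensional graded space $V=\bigoplus_{x\in G}V_x$ with a sign-preserving homomorphism $E\to GL^\pm(V)$. We require that each $\lambda\in F^\times$ acts on $V$ as the scalar $\lambda$, and that
$$uV_x=(V_{\bar u\cdot x})^{\operatorname{sgn}u}.$$

Here $V_y^*$ is identified with the functionals vanishing on the other components. We call $V$ an *$E$-space*.

Two triples are *conjugate* if there are an element $c\in G$, a group isomorphism $\alpha:E\to E'$ fixing $F^\times$ pointwise, and a linear isomorphism $f:V\to V'$, such that
$$\overline{\alpha(u)}=c\bar uc^{-1},\qquad f(V_x)=V'_{cx},\qquad fu=\alpha(u)f.$$

Let $E_0\le E$ be the preimage of $T$. Since $T$ acts freely on $G$, the span $D$ of $E_0$ in $\operatorname{End}V$ is a twisted group algebra of $T$. Its group of homogeneous units is $E_0$.

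Let $R(V)$ be the centralizer of $D$, with the opposite multiplication, so that $V$ is a right module. Passing to the opposite multiplication does not change which self-maps are automorphisms or anti-automorphisms. By (W2), $R(V)$ is graded-simple, with
$$R(V)_g=\{r\in R(V): r(V_x)\subseteq V_{xg}\text{ for all }x\}.$$

For $\gamma\in\Gamma$, choose $u\in E$ with $\bar u=a\gamma$ for some $a\in G$. By (1), $\operatorname{Ad}(u)$ preserves $D$, and hence preserves $R(V)$. Put
$$\varphi_\gamma=\operatorname{Ad}(u)|_{R(V)}.$$
This does not depend on $u$, since $E_0$ centralizes $R(V)$. Thus we obtain an action of $\Gamma$.

Let $r$ have degree $g$. Since $\bar u\cdot(xg)=(\bar u\cdot x)\gamma(g)$, the operator $u\hat ru^{-1}$ maps $V_y^{\operatorname{sgn}\gamma}$ into $V_{y\gamma(g)}^{\operatorname{sgn}\gamma}$. Hence $\varphi_\gamma(r)$ has degree $\gamma(g)^{\operatorname{sgn}\gamma}$, and $R(V)$ is a $\Gamma$-algebra.

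**Theorem 3.1.** *The construction $(H,E,V)\mapsto R(V)$ is a bijection from conjugacy classes of triples to isomorphism classes of $\Gamma$-algebras.*

*Proof.* For conjugate triples, $\operatorname{Ad}(f)$ is an isomorphism of $\Gamma$-algebras. So the map is well defined.

*Surjectivity.* Let $R$ be a $\Gamma$-algebra and $V$ a graded-simple right module. Regard the elements of $R$ as operators on $V$. Let $\mathcal E(R,V)$ be the group of pairs $(a\gamma,u)\in\widetilde G\times GL^\pm(V)$ satisfying
$$\operatorname{sgn}u=\operatorname{sgn}\gamma,\qquad uV_x=(V_{a\gamma(x)})^{\operatorname{sgn}\gamma},\qquad\operatorname{Ad}(u)|_R=\varphi_\gamma.$$

We show that this group maps onto $\Gamma$. Given $\gamma$ of sign $s$, make $V^s$ a right $R$-module by letting $r$ act as $\widehat{\varphi_\gamma(r)}$. Declare $(V_{\gamma(x)})^s$ to have degree $x$. The degree condition on $\varphi_\gamma$ says exactly that this is a graded module.

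This module is graded-simple. For $s=1$ this is immediate, and for $s=-1$ it follows by taking annihilators in $V$. By (W1), there is a module isomorphism $u:V\to V^s$ with $uV_x=(V_{\gamma(cx)})^s$ for some $c$. Then $(\gamma(c)\gamma,u)\in\mathcal E(R,V)$, as required.

The elements of $\mathcal E(R,V)$ lying over $G$ are the pairs $(\deg d,d)$, where $d$ is a homogeneous unit of $\operatorname{End}_R(V)$. By (W3), the kernel of $\mathcal E(R,V)\to\widetilde G$ is $F^\times$, and its image $H$ meets $G$ in a finite group. Thus $(H,\mathcal E(R,V),V)$ is a triple. By (W2), its algebra is $R$.

*Injectivity.* For any triple, consider the homomorphism $E\to\mathcal E(R(V),V)$ given by $u\mapsto(\bar u,u)$. Both groups map onto $\Gamma$. By (W2), the homomorphism is bijective on the kernels of these maps. It is therefore an isomorphism.

Now suppose that $R(V)\cong R(V')$ as $\Gamma$-algebras. Identify the two algebras with one algebra $R$, and choose $c$ and $f$ as in (W1). Conjugation by $(c,f)$ carries $\mathcal E(R,V)$ onto $\mathcal E(R,V')$ and fixes the scalars. Hence the triples are conjugate. ∎

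### 3.3. Local data

Fix $(H,E)$, and let $E_x$ be the preimage in $E$ of the stabilizer of $x$. Then $V_x$ is a *signed representation* of $E_x$: it carries a sign-preserving action in which each $\lambda\in F^\times$ acts as the scalar $\lambda$.

**Lemma 3.2.** *Choose a representative $x$ of each finite $H$-orbit in $G$. An $E$-space is determined up to isomorphism by the signed representations $V_x$ of the groups $E_x$. These can be prescribed arbitrarily, provided that finitely many, and at least one, are nonzero.*

*Proof.* The support of $V$ is finite and $H$-invariant, so it is a union of finite orbits. For each $y$ in the orbit of $x$, choose $u_y\in E$ with $\bar u_y\cdot x=y$, taking $u_x=1$.

Let $f_x:V_x\to V'_x$ be isomorphisms of signed representations. The maps $u_yf_xu_y^{-1}$ are even. Their direct sum is an isomorphism of $E$-spaces, because $u_z^{-1}uu_y\in E_x$ whenever $\bar u\cdot y=z$.

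For existence, put $V_y=V_x^{\operatorname{sgn}u_y}$. Let $\iota_y$ be the tautological signed isomorphism from $V_x$ to $V_y$, of sign $\operatorname{sgn}u_y$. If $\bar u\cdot y=z$, let $u$ act on $V_y$ by
$$\iota_z\,(u_z^{-1}uu_y)\,\iota_y^{-1}.$$
These maps have the required signs and respect multiplication in $E$. ∎

## 4. Involutions

### Proof of Theorem A

Take $\Gamma=\langle\theta\rangle$ of order 2, with $\operatorname{sgn}\theta=-1$. Then $\Gamma$-algebras are exactly the graded-simple algebras with $\tau$-involution. The subgroups $H$ occurring in triples are the finite subgroups not contained in $G$, and the extensions $E$ are classified by $\mathrm H^2(H,F^\times_{\rm sgn})$. Put $\kappa(x)=\dim V_x$.

If $\theta_x\notin H$, then $E_x=F^\times$, and the signed representation $V_x$ is determined by its dimension.

If $\theta_x\in H$, choose a lift $u$ of $\theta_x$. The group $E_x$ is generated by $F^\times$ and $u$, subject to $u\lambda u^{-1}=\lambda^{-1}$ and $u^2=\varepsilon_\omega(\theta_x)$. By (3), a signed representation is therefore a nondegenerate form satisfying
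$$b(v,w)=\varepsilon_\omega(\theta_x)\,b(w,v).$$

In characteristic not 2, such a form is determined by its dimension. The only restriction is that the dimension is even when the sign is $-1$.

In characteristic 2, the form is symmetric. There is one non-alternating class in each positive dimension, and one alternating class in each even dimension. Let $\Lambda$ be the set of $x$ for which $V_x\ne0$ and the form is alternating. Changing the lift only rescales the form, so $\Lambda$ is well defined. It is $H$-invariant because $H\cdot x=Tx$ when $\theta_x\in H$.

Conjugate triples give data in the same $G$-orbit. Conversely, suppose that $c$ carries the datum of one triple to that of another. Choose an isomorphism $\alpha$ of the extensions covering conjugation by $c$. Transporting the first space by $(c,\alpha)$ gives an $E'$-space with the same local data as the second. By Lemma 3.2, the triples are conjugate. The same lemma shows that every datum occurs.

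Theorem 3.1 now gives the bijection, and (W2) gives the description of the algebra.

It remains to determine the type when $D\cong M_d(F)$, where $d^2=|T|$. Let $\mathcal B$ be the space of bilinear forms on $V$ satisfying $b(vr,w)=b(v,w\varphi(r))$ for all $r\in R$.

Fix an odd $u_0\in E$. Every bilinear form is $b_{u_0}(y\,\cdot,\cdot)$ for a unique $y\in\operatorname{End}V$. By (2), it lies in $\mathcal B$ exactly when $y$ commutes with $R$, that is, when $y\in D$. Consequently, choosing one lift $u$ of each element of $H\setminus T$ gives a basis $\{b_u\}$ of $\mathcal B$.

We also have $V\cong W\otimes F^d$, where $W$ is the simple $R$-module. If $\varphi$ is adjoint to the form $b_W$ on $W$, then comparison of dimensions gives
$$\mathcal B=b_W\otimes\{\text{bilinear forms on }F^d\}.\tag{4}$$

Suppose $\operatorname{char}F\ne2$. By (4), the dimension of the symmetric part of $\mathcal B$ minus that of the skew-symmetric part is $\eta d$. By (3), interchanging the arguments sends $b_u$ to $b_{u^{-1}}$. Pairs of distinct mutually inverse elements of $H\setminus T$ therefore contribute zero to this difference, and each $j\in I(H)$ contributes $\varepsilon_\omega(j)$. This proves statement 1.

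Suppose $\operatorname{char}F=2$. By Lemma 2.1, $d$ is odd. By Sylow's theorem, $I(H)$ is a single nonempty conjugacy class. Let $u$ lift some $j\in I(H)$. Then $b_u=b_W\otimes b'$, where $b'$ is a nondegenerate symmetric form of odd dimension and so is not alternating. Thus $b_W$ is alternating exactly when $b_u$ is.

The symmetric form $b_u$ pairs $V_x$ with $V_{j\cdot x}$. It is therefore alternating exactly when it is alternating on every $V_x$ with $\theta_x=j$. Every orbit with nontrivial stabilizer contains such a point. This proves statement 2. ∎

### The class $\omega$ in concrete terms

The proof shows that $I(H)\ne\varnothing$ for matrix algebras. Fix $j\in I(H)$, and put $\tau_j(t)=jt^{-1}j^{-1}$ for $t\in T$.

**Proposition 4.1.** *Classes $\omega\in\mathrm H^2(H,F^\times_{\rm sgn})$ correspond bijectively to pairs consisting of*

- *a sign $\delta\in\{\pm1\}\subseteq F^\times$, and*
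- *an isomorphism class of graded-division algebras $D$ with support $T$ and a $\tau_j$-involution $\sigma$.*

*Moreover, $I(H)=\{sj:s\in T,\ \tau_j(s)=s\}$. If $\sigma(X_s)=q(s)X_s$, then $\varepsilon_\omega(sj)=\delta q(s)$.*

*Proof.* Let $u$ lift $j$. Put $\delta=u^2$ and $\sigma(d)=ud^{-1}u^{-1}$ for $d\in E_0$. Neither depends on the lift. The map $\sigma$ fixes scalars and extends linearly to a $\tau_j$-involution of $D$.

Conversely, given $(D,\sigma,\delta)$, the map $d\mapsto\sigma(d)^{-1}$ is an involutive automorphism of $E_0$ fixing the central element $\delta$. Hence the relations $udu^{-1}=\sigma(d)^{-1}$ and $u^2=\delta$ define an extension $E=E_0\cup E_0u$. The two constructions are mutually inverse on isomorphism classes.

Finally, $(sj)^2=s\tau_j(s)^{-1}$ and $(X_su)^2=X_s\sigma(X_s)^{-1}\delta$. ∎

Together with Theorem C(2), this replaces $\omega$ by the elementary data $(\beta,q,\delta)$ for matrix algebras whenever $T$ is abelian. In particular, it does so for every abelian grading group.

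## 5. Arbitrary anti-automorphisms

Now let $\tau$ be any anti-automorphism of $G$. Take $\Gamma=\langle\theta\rangle$ **infinite cyclic**, with $\theta(g)=\tau(g)^{-1}$ and $\operatorname{sgn}\theta=-1$. Then $\Gamma$-algebras are exactly the graded-simple algebras with a $\tau$-anti-automorphism. Again put $\theta_x=x\theta x^{-1}$.

The pairs $(H,E)$ have the form
$$H=T\rtimes\langle a\theta\rangle,\qquad E=E_0\rtimes\langle u\rangle,\qquad udu^{-1}=\sigma(d)^{-1}.\tag{5}$$
Here $E_0$ is the group of homogeneous units of a graded-division algebra $D$, and $\sigma$ is any anti-automorphism of $D$ with $\sigma(D_t)=D_{a\tau(t)a^{-1}}$.

If $x$ has a finite $H$-orbit, its stabilizer in $H$ is $\langle\theta_x^{\ell(x)}\rangle$ for a unique integer $\ell(x)\ge1$. Put
$$X_{\rm odd}=\{x:\ell(x)\text{ is odd}\},\qquad
Y=\{(x,u):\ell(x)\text{ is even},\ u\in E,\ \bar u=\theta_x^{\ell(x)}\}.$$
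The group $E$ acts on $Y$ by $v\cdot(x,u)=(\bar v\cdot x,vuv^{-1})$. Scalars act trivially, so this is an action of $H$.

An *anti-automorphism datum* consists of $(H,E)$ and two $H$-invariant functions
$$\mu:Y\to\{\text{partitions}\},\qquad
\nu:X_{\rm odd}\to\{\text{congruence classes of invertible matrices}\}.$$
Empty partitions and empty matrices are allowed. We require that the set of points where $\mu$ or $\nu$ is nonempty is finite and nonempty.

Two data are *conjugate* if a pair $(c,\alpha)$ as in §3.2 carries one to the other, acting by $x\mapsto cx$ and $(x,u)\mapsto(cx,\alpha(u))$.

**Theorem 5.1.** *Isomorphism classes of graded-simple algebras with a $\tau$-anti-automorphism are in bijection with conjugacy classes of anti-automorphism data. Matrix algebras correspond to the data for which $D$ is simple.*

*Proof.* Let $u$ lift $\theta_x^{\ell(x)}$. Since $E_x=F^\times\rtimes\langle u\rangle$, a signed representation of $E_x$ is an arbitrary element of $GL^\pm(V_x)$ of sign $(-1)^{\ell(x)}$.

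If $\ell(x)$ is odd, this element is a nondegenerate bilinear form. Let $\nu(x)$ be its congruence class. The class does not depend on the lift, because every scalar is a square. It is constant on the orbit: the stabilizer contains an odd element, so the even elements of $E$ already act transitively.

If $\ell(x)$ is even, the element is an invertible operator. Let $\mu(x,u)$ list the sizes of its Jordan blocks with eigenvalue $1$. As $u$ runs through the lifts, these partitions record the whole Jordan form. An operator and its contragredient have the same blocks at eigenvalue $1$, so $\mu$ is $H$-invariant.

In the even case $E_x$ is abelian, so it acts trivially on the fibre of $Y$ over $x$. Thus the values of an invariant $\mu$ on that fibre are unrestricted, and they determine its values over the orbit of $x$.

By Lemma 3.2, the pairs $(\mu,\nu)$ classify $E$-spaces. The construction commutes with transport by $(c,\alpha)$, so Theorem 3.1 finishes the proof. ∎

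Explicit representatives of the congruence classes over an algebraically closed field are given by Horn and Sergeichuk [HS].

### Proof of Theorem B

Here $\theta(g)=g^{-1}$. In $\widetilde G$ we therefore have
$$(a\theta)^2=\theta^2,\qquad\theta_x=x^2\theta,\qquad c(a\theta)c^{-1}=c^2a\theta.$$

*The pair $(H,E)$.* The anti-automorphism $\sigma$ in (5) preserves degrees, so $\beta=\beta^{-1}$. Since $\beta$ is nondegenerate, $T$ is an elementary abelian 2-group. Identify $D$ with $D(T,\beta)$. This identification is unique up to a character of $T$, and characters commute with transposition.

By nondegeneracy, each graded automorphism of $D$ is conjugation by $X_t$ for exactly one $t$. Hence there is exactly one $a\theta\in H$ whose lifts $u$ induce transposition on $D$. By (5), $(T,\beta,a)$ determines $(H,E)$.

The element $z=u^2$ is independent of the lift, central in $E$, and lies over $\theta^2$. A conjugation $(c,\alpha)$ preserves $(T,\beta)$, replaces $a$ by $c^2a$, and sends $z$ to $z'$. Conversely, (5) provides such an $\alpha$ whenever $(T,\beta)=(T',\beta')$ and $a'=c^2a$.

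*The local data.* If $x^2\in aT$, then $\ell(x)=1$ and the local invariant is a congruence class. Otherwise $\ell(x)=2$ and the local invariant is the similarity class of $z|_{V_x}$. Both are constant on cosets of $T$.

In the second case the orbit is $xT\cup ax^{-1}T$. The odd element $u$ commutes with $z$ and exchanges the two cosets, so their similarity classes are mutually inverse. By Lemma 3.2 there are no further restrictions. By Theorem 3.1, $(T,\beta,a)$ and these classes, taken up to the stated shifts, are complete invariants.

*The matrix model.* It remains to compute the invariants of the displayed $\Psi$. Let $V=D^m$ be the row module, and let $\operatorname{tr}:D\to F$ take the coefficient of $1$. Define the nondegenerate form
$$b(v,w)=\operatorname{tr}(w\Psi v^\top),$$
where transposition is also applied to the entries in $D$. Then
$$b(vX,w)=b(v,w\varphi(X)),\qquad b(dv,w)=b(v,d^\top w),$$
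and $b(V_x,V_y)=0$ unless $xy=a$. Thus $b=b_u$ for a distinguished lift $u$ as above.

The element $uX_{t_i}$ lifts $\theta_{x_i}$. Its form on $V_{x_i}$ is a nonzero multiple of $(v,w)\mapsto wA_iv^\top$. The class of this form determines, and is determined by, the congruence class of $A_i$.

For $v\in V_{x'_k}$ and $w\in V_{x''_k}$, we have $b(v,w)=wJ_kv^\top$ and $b(w,v)=vw^\top$. By (3), $(zv)^\top=J_kv^\top$. So $z|_{V_{x'_k}}$ has the similarity class of $J_k$.

The models therefore realize all possible invariants, and the isomorphism criterion is the one stated. ∎

## 6. Division gradings: proof of Theorem C

**Part 1.** The $\tau$-anti-automorphisms of $D$ are the maps $\psi\circ\lambda$, where $\lambda$ is a character of $T$. The square of $\psi\circ\lambda$ is the character
$$t\mapsto\chi(t)\lambda(t\tau(t)).$$
The map $t\mapsto t\tau(t)$ induces an endomorphism of $T/[T,T]$. Since $F^\times$ is divisible, characters of its image extend to the whole group. Hence the square can be made trivial exactly when $\chi$ is trivial on the kernel of this endomorphism.

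For an example of failure, let $\operatorname{char}F\ne2$ and
$$D=F\langle x,y\mid x^4=-1,\ y^2=1,\ yxy=x^{-1}\rangle,$$
graded by the dihedral group $T$ of order 8. The assignments $\psi(x)=x^{-1}$ and $\psi(y)=x^2y$ define an anti-automorphism. It induces an involutive $\tau$ on $T$. If $t=\deg y$, then $t\tau(t)\in[T,T]$, but $\psi^2(y)=-y$.

**Part 2.** By (W3), a $\tau$-anti-automorphism $\psi$ exists exactly when $\beta(\tau s,\tau t)=\beta(t,s)$ for all $s,t$. Assume this. If $\tau(t)=t^{-1}$, then $\psi(X_t)=cX_t^{-1}$ for a scalar $c$, so $\psi^2(X_t)=X_t$. Part 1 now gives a $\tau$-involution $\sigma$.

The condition on $\beta$ implies
$$\beta(s,t\tau(t))=\beta(s\tau(s)^{-1},t)\qquad(s,t\in T).\tag{6}$$
In particular, $\beta(S,N)=1$. Also $N\subseteq S$, and $S/N$ is an elementary abelian 2-group.

For $s\in S$, write $\sigma(X_s)=q_\sigma(s)X_s$, where $q_\sigma(s)=\pm1$. Applying $\sigma$ to $X_sX_t$ gives the stated quadratic identity. Each $X_t\sigma(X_t)$ is symmetric, so $q_\sigma$ is trivial on $N$. Hence $q_\sigma$ descends to $S/N$.

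The $\tau$-involutions are the maps $\sigma\circ\lambda$ with $\lambda|_N=1$, and
$$q_{\sigma\circ\lambda}=q_\sigma\cdot\lambda|_S.$$
Two functions $q$ as in the statement differ by a character of $S/N$, and this character extends to $T/N$. So every $q$ occurs.

Conjugating $\sigma$ by graded automorphisms multiplies it by the characters $t\mapsto\rho(\tau(t)t^{-1})$, where $\rho$ runs through the characters of $T$. By divisibility of $F^\times$, these are exactly the characters trivial on $S$. Thus $q_\sigma$ is a complete invariant.

If $D$ is simple, then (6) gives $N^\perp=S$, and hence $S^\perp=N$. So $S/N$ is a symplectic space over $\mathbb F_2$, of some dimension $2r$. In characteristic 2 it is zero, by Lemma 2.1. It carries $4^r$ quadratic forms with the given polarization.

In characteristic not 2, the dimension of the symmetric part of $D$ minus that of the skew-symmetric part is $\sum_{s\in S}q_\sigma(s)$. Hence $\sigma$ is orthogonal exactly when this sum is positive, that is, when $q_\sigma$ has Arf invariant zero. There are $2^{r-1}(2^r+1)$ such forms.

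**Part 3.** Suppose $\omega^2=1$ and $F^\omega T\cong M_n(F)$. Then $\omega$ is trivial on every Sylow subgroup of odd order. By Lemma 2.1, $T$ is a 2-group, and it is trivial in characteristic 2. Groups of order 1 and 4 are abelian, so the stated conditions are necessary.

Conversely, let $n=2^k\ge4$, and let $\zeta\in F$ be a primitive $2n$-th root of unity. On the $n$-dimensional space with basis $e_i$, $i\in(\mathbb Z/2n)^\times$, define
$$Xe_i=\zeta^ie_i,\qquad Y_ae_i=e_{ai}\qquad(a\in(\mathbb Z/2n)^\times).$$
This is the standard monomial representation of the holomorph of $\mathbb Z/2n$. We have $X^n=-I$ and $Y_a^{-1}XY_a=X^a$.

The matrices $I,X,\dots,X^{n-1}$ span the diagonal matrices, and the $Y_a$ permute the basis regularly. Hence the $n^2$ matrices $X^jY_a$, with $0\le j<n$, form a basis of $M_n(F)$.

Up to sign, they multiply according to the group
$$T=\mathbb Z/n\rtimes(\mathbb Z/2n)^\times.$$
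Thus $M_n(F)\cong F^\omega T$ for a cocycle with values $\pm1$. The group $T$ is non-abelian, because $-1$ acts nontrivially on $\mathbb Z/n$. ∎

## 7. Arbitrary fields: proof of Theorem D

In a presentation from (W2), let $e=e_{11}$, and put $f=\varphi(e)$. Both are idempotents of degree $1$. The algebra $D=eRe$ is a central simple graded-division algebra. The right modules $V=eR$ and $fR=\varphi(Re)$ are graded-simple. The graded subspace $P=eRf$ is $\varphi$-stable.

**Step 1: $P$ contains a homogeneous eigenvector of $\varphi$.** Extend scalars temporarily to an algebraic closure. We may write $R=M_n$, $e=\operatorname{diag}(I_d,0)$ with $d\ge1$, and $\varphi(X)=\Phi X^\top\Phi^{-1}$ with $\Phi^\top=\pm\Phi$.

The map $X\mapsto X\Phi$ identifies $P$ with the corner $M_d$, and identifies $\varphi|_P$ with plus or minus transposition. The fixed space of $\varphi|_P$ therefore has dimension $d(d+1)/2$ or $d(d-1)/2$. Neither equals $\frac12\dim P$. Dimensions are unchanged by scalar extension, so this also holds over $F$.

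If $\varphi$ moved every nonzero homogeneous component of $P$, its fixed space would have dimension exactly $\frac12\dim P$. So $\varphi$ preserves some $P_a\ne0$, and $\tau(a)=a$. Since $\varphi^2=\mathrm{id}$, there is a nonzero $p\in P_a$ with $\varphi(p)=\delta p$, where $\delta=\pm1$.

**Step 2: a hermitian form.** Left multiplication by $p$ is a nonzero homogeneous homomorphism $fR\to eR$, so it is bijective. Hence there is $p'\in fRe$, of degree $a^{-1}$, with $pp'=e$ and $p'p=f$. Applying $\varphi$ to $pp'=e$ gives $\varphi(p')=\delta p'$.

For $d\in D$ and $v,w\in V$, put
$$\sigma(d)=p\varphi(d)p',\qquad h(v,w)=v\varphi(w)p'.$$
Direct substitution shows that $\sigma$ is an involution of $D$ with $\sigma(D_t)=D_{a\tau(t)a^{-1}}$, and that
$$h(dv,d'w)=d\,h(v,w)\,\sigma(d'),\qquad\sigma(h(v,w))=\delta h(w,v),$$
$$h(v\varphi(r),w)=h(v,wr),\qquad h(V_x,V_y)\subseteq D_{x\tau(y)a^{-1}}.\tag{7}$$
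The form is nondegenerate. Indeed, $h(v,V)=0$ implies $vRf=0$, and then $v=0$ because $R$ is simple.

**Step 3: a basis.** We use the graded Gram–Schmidt process, as in [E] and [EK]. If some homogeneous $v$ has $h(v,v)\ne0$, split off $Dv$. Otherwise choose homogeneous $v,w$ with $h(v,w)\ne0$, rescale $v$ so that $h(v,w)=1$, and split off $Dv\oplus Dw$.

In each case the Gram matrix is invertible, and the orthogonal complement is graded and nondegenerate. By induction we obtain a homogeneous basis whose Gram matrix is the stated $\Psi$.

The second relation in (7) gives the conditions on the tuple. In row coordinates, the first gives $\varphi(X)\Psi=\Psi\sigma(X)^\top$.

**The converse.** Since $\sigma(\Psi)^\top=\delta\Psi$, the formula defines an involution. Write the whole tuple as $(y_1,\dots,y_m)$, and let $i^*$ be the unique index with $\Psi_{i^*i}\ne0$. The hypotheses, including $\tau(a)=a$, give
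$$\deg\Psi_{i^*i}=y_{i^*}\tau(y_i)a^{-1}.$$
For $d\in D_t$, the element
$$\varphi(de_{ij})=\Psi_{j^*j}\,\sigma(d)\,(\Psi_{i^*i})^{-1}e_{j^*i^*}$$
therefore has degree $\tau(y_j)\tau(t)\tau(y_i)^{-1}=\tau(y_i^{-1}ty_j)$, as required. ∎

## References

[BBK] Y. Bahturin, M. Brešar, M. Kochetov, *Group gradings on finitary simple Lie algebras*, arXiv:1106.2638.

[BK] Y. Bahturin, M. Kochetov, *Classification of group gradings on simple Lie algebras of types A, B, C and D*, J. Algebra 324 (2010), 2971–2989.

[BKR] Y. Bahturin, M. Kochetov, A. Rodrigo-Escudero, *Gradings on classical central simple real Lie algebras*, arXiv:1707.07909.

[BZ] Y. Bahturin, M. Zaicev, *Involutions on graded matrix algebras*, J. Algebra 315 (2007), 527–540.

[E] A. Elduque, *Fine gradings on simple classical Lie algebras*, J. Algebra 324 (2010), 3532–3571.

[EK] A. Elduque, M. Kochetov, *Gradings on Simple Lie Algebras*, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

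[EKR] A. Elduque, M. Kochetov, A. Rodrigo-Escudero, *Gradings on associative algebras with involution and real forms of classical simple Lie algebras*, arXiv:2105.13666.

[FM] L. F. G. Fonseca, T. C. de Mello, *Degree-inverting involutions on matrix algebras*, Linear Multilinear Algebra 66 (2018), 1104–1120.

[FSY] L. S. da Fonseca, E. A. Santulo Jr., F. Y. Yasumura, *Degree-inverting involution on full square and triangular matrices*, Linear Multilinear Algebra 70 (2022), 1980–1994; arXiv:1912.07672.

[GS] M. S. Garcia, C. F. Sampaio, *On homogeneous involutions on matrix algebras*, arXiv:2601.22049.

[HS] R. A. Horn, V. V. Sergeichuk, *Canonical matrices of bilinear and sesquilinear forms*, arXiv:0709.2408.

[M] T. C. de Mello, *Homogeneous involutions on upper triangular matrices*, Arch. Math. 118 (2022), 365–374.

[O] V. Ostrik, *Module categories over the Drinfeld double of a finite group*, Int. Math. Res. Not. 2003, no. 27, 1507–1520.

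[Ya] F. Y. Yasumura, *Homogeneous involution on graded division algebras and their polynomial identities*, arXiv:2207.13562.

[Yo] M. B. Young, *Real representation theory of finite categorical groups*, arXiv:1804.09053.
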